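\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\hyp}[1]{\mathbb H^{#1}_{\mathbb C}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[The optimal order of tube width]{The Optimal Order of Tube Width in Complex Hyperbolic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{collar lemma, complex geodesic surface, complex hyperbolic manifold, horocycle flow, tubular neighborhood theorem}
\subjclass[2020]{Primary 53C55, 22E40; Secondary 37A17}

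\begin{document}

\begin{abstract}
We show that an embedded complex geodesic surface of Euler characteristic $\chi$ in a complex hyperbolic $2$-manifold has a tubular neighborhood of width $c/\sqrt{|\chi|}$, with $c$ an absolute constant, unless it is asymptotic to itself. This order is best possible. It improves the bound of order $1/|\chi|$ due to Basmajian and Kim and answers their question on the optimal tube function. We also prove a tubular neighborhood theorem for complex geodesic hypersurfaces in every dimension. Both results come from a uniform estimate for the portion of a hypersurface that lies close to another of its sheets. As an application, the volume of an embedded complex geodesic hypersurface is at most a dimensional constant times the volume of the ambient manifold.
\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec:intro}

By the collar lemma, the length of a simple closed geodesic on a hyperbolic surface controls how close the geodesic can come to itself \cite{Buser,Keen}. Basmajian \cite{Bas} extended this to embedded totally geodesic hypersurfaces of real hyperbolic manifolds, with volume in the role of length. His argument uses the fact that a real hyperplane separates space. A complex hyperplane does not, and its translates are free to wind around one another. In this paper we show that this freedom costs only a constant factor in the width of the tube.

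Let $X=\hyp n/\Gamma$ be a complex hyperbolic $n$-manifold, where $n\ge2$ and $\Gamma<{\rm PU}(n,1)$ is discrete and torsion-free. The volume of $X$ may be infinite. A \emph{complex geodesic hypersurface} is a complete totally geodesic complex submanifold of complex codimension one. When $n=2$ it is called a \emph{complex geodesic surface}; it has curvature $-1$, so its area, if finite, is $2\pi|\chi|$.

We write $S\hookrightarrow X$ when $S$ is an embedded complex geodesic hypersurface of finite volume, possibly with several components. Its connected lifts to $\hyp n$ are then pairwise disjoint complex hyperplanes. We say that $S$ is \emph{asymptotic to itself} if two distinct lifts share a point at infinity, in which case $S$ has no tube of positive width.

For $n=2$, Basmajian and Kim \cite[Theorem A]{BK} obtained a tube of width
\[
\frac14\log\left(1+\frac1{\pi|\chi|}\right)\sim\frac1{4\pi|\chi|}
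\]
about any $S\hookrightarrow X$ that is not asymptotic to itself. We prove the following.

\medskip\noindent\textbf{Theorem A.} [Theorem \ref{thm:tube}]
\textit{For each $n\ge2$ there is $c_n>0$ such that every $S\hookrightarrow X$ that is not asymptotic to itself has a tubular neighborhood of width
\[
c_n\,v^{-\frac1{2n-2}},
\]
where $v$ is the largest volume of a component of $S$. In particular, for $n=2$ there is an absolute constant $c>0$ such that a connected surface has a tube of width $c/\sqrt{|\chi|}$, and two components have disjoint tubes of width $c/\sqrt{\max\{|\chi_1|,|\chi_2|\}}$.}
\medskip

The \emph{optimal tube function} $d_\chi$ is the supremum of the widths that are available for all connected surfaces $S\hookrightarrow X$ of Euler characteristic $\chi$ that are not asymptotic to themselves. In \cite{BK} its order is placed between $1/|\chi|$ and $1/\sqrt{|\chi|}$. That paper ends by asking for the true growth rate, and for that of the volume of the corresponding tube. Theorem A answers both questions.

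\medskip\noindent\textbf{Corollary B.} [Corollary \ref{cor:optimal}]
\textit{For every $\chi\le-1$,
\[
\frac{c}{\sqrt{|\chi|}}\le d_\chi\le\frac6{\sqrt{|\chi|}}.
\]
The volume of a tube of width $d_\chi$ about a surface of Euler characteristic $\chi$ lies between two positive absolute constants.}
\medskip

Theorem A is deduced from a statement about all scales at once. For $x\in S$, lift $x$ to $\hyp n$, and let $\sep(x)$ be the distance from the lifted point to the union of the lifts of $S$ that do not contain it.

\medskip\noindent\textbf{Theorem C.} [Theorem \ref{thm:sep}]
\textit{For each $n\ge2$ there is $C_n$ such that for every $S\hookrightarrow X$ and every $\delta>0$,
\[
\vol\{x\in S:\sep(x)\le\delta\}\le C_n\,\delta^{2n-2}\vol(S).
\]}

\noindent\textbf{Corollary D.} [Corollary \ref{cor:volume}]
\textit{For each $n\ge2$ there is $c_n'>0$ such that $\vol(X)\ge c_n'\vol(S)$ whenever $S\hookrightarrow X$.}
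\medskip

In the last two results $S$ may be asymptotic to itself. For $k$ disjoint surfaces of Euler characteristic $\chi$, Corollary D gives a lower volume bound of order $k|\chi|$, where \cite[Corollary B]{BK} gives one of order $k/|\chi|$.

\medskip\noindent\textbf{Remark.}
Our constants are effective, but we have not computed them, and the value of $c$ that the proof gives is very small. The improvement on \cite{BK} is in the order of growth, not in the numerical width for small $|\chi|$. We do not know whether the exponent in Theorem A is sharp for $n\ge3$.

\subsection{Some history}
The closest earlier results are those of \cite{Bas} and \cite{BK}. For real hypersurfaces in pinched negative curvature see \cite{BBHM}. Margulis and Mohammadi--Oh \cite{MO} proved isolation estimates, polynomial in the area, for geodesic planes in the frame bundle of a hyperbolic $3$-manifold. There the planes may cross, and the constants depend on the manifold.

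Corollary D is related to the finiteness theorems of M\"oller--Toledo \cite{MT} and Koziarz--Maubon \cite{KM} for totally geodesic curves of negative self-intersection in a fixed ball quotient. For non-arithmetic $X$ of finite volume, Hu and Zhang \cite{HZ} bound the number and total volume of the maximal complex totally geodesic submanifolds linearly in $\vol(X)$. Corollary D requires $S$ to be embedded, but it includes the arithmetic case.

Several ideas in the proof come from elsewhere. We record nearby sheets by a set of transverse vectors, as in \cite{MO}. Producing further sheets by unipotent shearing goes back to Margulis and Ratner; see \cite{LM} for a quantitative form. The four-point computations of Section \ref{sec:stars} are modeled on the self-stress computation of Rote, Santos and Streinu \cite{RSS} for expansive motions in the plane. Section \ref{sec:visits} uses the standard device of telescoping entropy over scales, as in \cite{HS}. The examples in Section \ref{sec:examples} adapt the combination arguments of \cite{Bas,BK}. We do not use the tube theorem of \cite{BK}.

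\subsection{Outline of proof}
Take $n=2$. Let $W$ be, roughly, the supremum over $\delta$ of $\delta^{-2}\vol\{\sep\le\delta\}$. We must show that $W\le C\vol(S)$. Choose a scale $\sigma$ at which the supremum is nearly attained, and consider the frames on $S$ from which another sheet is seen at distance $\sigma$. If the horocycle flow usually takes time of order $\sigma^{-2}$ to return to this set, then Kac's lemma gives the required inequality.

The main work is to show that earlier returns are rare. A return gives three sheets that pass close to one point. Shearing many such triples produces a \emph{star}: a two-dimensional family of sheets, all nearly asymptotic to a central one. Disjointness of the sheets prevents two stars from lying side by side, so the centers of stars are sparse. On the other hand, each center is accompanied by a long row of sheets that are close to one another. Double counting then gives more close pairs of sheets than the definition of $W$ allows. For $n\ge3$ early returns can be ruled out directly, and stars are not needed.

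\subsection{Plan of the paper and notation}
Section \ref{sec:prelim} sets up frames. Sections \ref{sec:stars}--\ref{sec:surfaces} prove the bound on $W$ for $n=2$, and Section \ref{sec:higher} proves it for $n\ge3$. Theorems A and C and Corollary D are derived in Section \ref{sec:tube}. Section \ref{sec:examples} contains the examples and Corollary B.

The letters $c,C$ denote positive constants, depending only on $n$, that may change from line to line. Table \ref{table} lists the recurring notation.

\begin{table}[ht]
\begin{tabular}{|l|c|c|}
\hline
\textbf{Definition}&\textbf{Notation}&\textbf{Location}\\ \hline
quadratic form and its real bilinear form&$Q$, $B$&Subsection \ref{sub:hyperplanes}\\ \hline
hyperplane with polar vector $(1,w)$&$L_w$&Subsection \ref{sub:hyperplanes}\\ \hline
space of frames and its measure&$Y$, $\mu$&Subsection \ref{sub:frames}\\ \hline
sheets seen from the frame $y$&$F_y$&Subsection \ref{sub:frames}\\ \hline
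frames with a close sheet, maximal ratio&$Y_\delta$, $W$&Equation \eqref{eq:W}\\ \hline
change of sheet&$r_w$, $R_w$&Subsection \ref{sub:change}\\ \hline
horocycle flows&$u_\theta$, $v_\theta$&Section \ref{sec:return}\\ \hline
\end{tabular}
\medskip
\caption{Notation}\label{table}
\end{table}

\section{Preliminaries on complex hyperbolic geometry}\label{sec:prelim}

We normalize the metric so that complex lines have curvature $-1$, and write $\rho$ for distance. The distance formulas below can be found in \cite{Goldman}.

\subsection{Hyperplanes}\label{sub:hyperplanes}
Put $m=n-1$ and $V=\C\times\C^{m-1}\times\C$, with Euclidean norm $|\cdot|$. For $w=(\alpha,\zeta,\beta)$ and $w'=(\alpha',\zeta',\beta')$ set
\begin{gather*}
\langle w,w'\rangle=i(\alpha\bar\beta'-\beta\bar\alpha')+\zeta\cdot\bar\zeta',\\
Q(w)=\langle w,w\rangle=|\zeta|^2-2\Im(\alpha\bar\beta),\qquad B(w,w')=\Re\langle w,w'\rangle .
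\end{gather*}
There is an orthogonal splitting $V=V_+\oplus V_-$, with $\dim V_-=1$, in which $Q(w)=|w_+|^2-|w_-|^2$. We realize $\hyp n$ as the space of negative lines in $\C\oplus V$, the first summand being positive. The base point is $o=[V_-]$.

For $Q(w)>-1$ let $L_w$ be the hyperplane with polar vector $(1,w)$. The stabilizer of $L_0$ in $G={\rm PU}(n,1)$ is $H={\rm U}(Q)\cong{\rm U}(m,1)$, and $gL_w=L_{gw}$ for $g\in H$. An element of $H$ that moves $o$ by a distance $r$ has operator norm $e^{r/2}$.

Hyperplanes with unit polar vectors $\mathbf n,\mathbf n'$ are disjoint or equal exactly when $|\langle\mathbf n,\mathbf n'\rangle|\ge1$, and this number is then $\cosh(\rho/2)$. So if $L_w$ and $L_{w'}$ are disjoint or equal, then
\begin{equation}\label{eq:D}
\begin{split}
D(w,w')&:=|\langle w,w'\rangle|^2-Q(w)Q(w')-Q(w)-Q(w')+2B(w,w')\\
&\phantom{:}=(1+Q(w))(1+Q(w'))\sinh^2\frac{\rho(L_w,L_{w'})}2\ \ge0 .
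\end{split}
\end{equation}
Every hyperplane disjoint from $L_0$ has the form $L_w$, and then
\begin{equation}\label{eq:dist}
Q(w)=-\tanh^2\frac{\rho(L_0,L_w)}2\le0,\qquad \sinh^2\frac{\rho(o,L_w)}2=\frac{|w_-|^2}{1+Q(w)} .
\end{equation}

\subsection{Frames}\label{sub:frames}
Fix $S\hookrightarrow X$. A \emph{frame} is a coset $y=g\Gamma\in G/\Gamma$ such that $g^{-1}L_0$ is a lift of $S$. Its base point $\pi(y)\in S$ is the image of $g^{-1}o$. The set $Y$ of frames consists of one $H$-orbit for each component of $S$. A Haar measure on $H$ induces an $H$-invariant measure $\mu$ on $Y$, which we normalize so that $\pi_*\mu$ is the volume measure of $S$. Put
\[
F_y=\{w\in V: Q(w)>-1,\ g^{-1}L_w\text{ is a lift of }S\}.
\]
Then $0\in F_y$, and $F_{gy}=gF_y$ for $g\in H$. Formulas \eqref{eq:D} and \eqref{eq:dist} hold for all $w,w'\in F_y$. Define
\begin{equation}\label{eq:W}
Y_\delta=\{y:0<|w|\le\delta\text{ for some }w\in F_y\},\qquad W=\sup_{\delta>0}\frac{\mu(Y_\delta)}{\delta^{2m}} .
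\end{equation}
Our goal is the inequality $W\le C\vol(S)$. We may assume that $S$ has more than one lift, so that $W>0$.

\begin{lem}\label{lem:finite}
The lifts of $S$ form a locally finite family, and $W<\infty$. If $S$ is not asymptotic to itself, then the distances between distinct lifts have a positive infimum.
\end{lem}

\begin{proof}
The injectivity radius of $S$ tends to zero in its cusps and is at least that of $X$. Hence the inclusion of $S$ in $X$ is proper, and the lifts are locally finite.

Let $\varepsilon$ be a Margulis constant for $\hyp n$. Remove from $S$ standard cusp neighborhoods so small that each point of a lift lying over them is moved less than $\varepsilon/2$ by a parabolic element of $\Gamma$ preserving that lift. The remainder $S_0$ is compact, so $\sep$ is bounded below on $S_0$, and $\pi(Y_{\delta_0})$ misses $S_0$ for some $\delta_0>0$. By the formula for operator norms, $\pi(Y_\delta)$ lies at distance at least $2\log(\delta_0/\delta)$ from $S_0$. The part of $S$ at distance at least $r$ from $S_0$ has volume $O_S(e^{-mr})$. Thus $W<\infty$.

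Suppose that points of two distinct lifts are sufficiently close. Then neither lies over $S_0$, and the two parabolic elements both move one of the points less than $\varepsilon$. By the Margulis lemma they have the same fixed point, which lies at infinity on both lifts.
\end{proof}

\subsection{Changing sheets}\label{sub:change}
Let $r_w\in G$ be the involution that fixes the sum of the unit vectors $(1,0)$ and $(1,w)/\sqrt{1+Q(w)}$ and acts as $-1$ on the orthogonal complement of this sum. It exchanges $L_0$ and $L_w$, and $r_{gw}=gr_wg^{-1}$ for $g\in H$.

Define $R_w$ by $r_wL_z=L_{R_w(z)}$. If $w\in F_y$, then $r_wy$ is a frame and $F_{r_wy}=R_w(F_y)$. The map $(w,z)\mapsto R_w(z)$ is smooth near the origin, with $R_w(w)=0$ and $R_0(z)=-z$. Hence there is $c_0\in(0,1/2)$, depending only on $n$, such that
\begin{equation}\label{eq:bilip}
\tfrac12|z-z'|\le|R_w(z)-R_w(z')|\le2|z-z'|\qquad\text{if }|w|,|z|,|z'|\le c_0 .
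\end{equation}

\begin{lem}[Double counting]\label{lem:transport}
For every measurable $f\ge0$,
\[
\int_Y\sum_{w\in F_y}f(y,w)\,d\mu(y)=\int_Y\sum_{w\in F_y}f(r_wy,w)\,d\mu(y).
\]
\end{lem}

\begin{proof}
The set of pairs $(y,w)$ with $w\in F_y$ is a countable union of $H$-orbits with discrete stabilizers. Give it the measure $\mu\times(\text{counting})$. Since $H$ is unimodular, every orbit map locally identifies this measure with the same Haar measure. The involution $(y,w)\mapsto(r_wy,w)$ commutes with $H$, so it preserves the measure.
\end{proof}

\section{Stars}\label{sec:stars}

In Sections \ref{sec:stars}--\ref{sec:surfaces} we take $n=2$. Then $V=\C^2$, the form $Q$ vanishes on $\R^2$, and $H$ contains ${\rm SL}(2,\R)$ and the unit scalars. The real projections $\Pi,\Pi':V\to\R^2$ with kernels $V_+$ and $V_-$, respectively, have norm $\sqrt2$.

Taking a Gram determinant gives $|\langle z,z'\rangle|^2-Q(z)Q(z')=|\det(z,z')|^2$. So for $z,z'\in F_y$,
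\begin{equation}\label{eq:basic}
D(z,z')=|\det(z,z')|^2+|Q(z)|+|Q(z')|+2B(z,z')\ge0 .
\end{equation}

\begin{defn}
A frame $y$ has a \emph{$(\lambda,\xi,\tau)$-star} if every $x\in\R^2$ with $|x|\le\lambda$ is within $\xi\lambda$ of some $z\in F_y$ with $|Q(z)|\le\tau$. We call such a $z$ a \emph{star point} for $x$.
\end{defn}

The constants in this section do not depend on $\lambda,\xi,\tau$. The first lemma says that every sheet inside a star is nearly real and nearly asymptotic to the central sheet.

\begin{lem}[The star lemma]\label{lem:star}
Suppose that $y$ has a $(\lambda,\xi,\tau)$-star, where $\lambda\le1/2$ and $\xi$ is sufficiently small. Then there are $O(1/\xi)$ pairs $(z_1,z_2)$ with
\[
|z_i|\le2\lambda,\qquad|\Im z_i|\le\xi\lambda,\qquad|\det(z_1,z_2)|\ge\xi\lambda^2,
\]
and with the following property. Every $z\in F_y$ with $|z|\le\lambda/10$ can be written as $z=t_1z_1+t_2z_2+z_*$ for one of these pairs, where $t_1,t_2\in[0,1]$ and
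\begin{equation}\label{eq:star}
|z_*|^2+|Q(z)|\le C\,\frac{|z|}\lambda\,(\tau+\xi^2\lambda^4).
\end{equation}
\end{lem}

\begin{proof}
Put $M=\tau+\xi^2\lambda^4$. On the circle of radius $\lambda$ in $\R^2$ take equally spaced points, with angular spacing between $100\xi$ and $200\xi$, and choose a star point for each. Our pairs are the star points $z_1,z_2$ of consecutive points $x_1,x_2$. They satisfy the three displayed conditions.

We first bound $B(z_1,z_2)$ from above. Let $z_3$ be a star point for $-(x_1+x_2)/2$. All three determinants $\det(z_i,z_j)$ are $O(\xi\lambda^2)$, so \eqref{eq:basic} gives $B(z_i,z_3)\ge-CM$. By Cramer's rule there are $\nu_1,\nu_2\in[1/4,1]$ with $\Pi'(\nu_1z_1+\nu_2z_2+z_3)=0$. This combination lies in $V_-$, so
\[
0\ge Q(\nu_1z_1+\nu_2z_2+z_3)\ge2\nu_1\nu_2B(z_1,z_2)-CM .
\]
Hence $B(z_1,z_2)\le CM$.

The cones spanned by $\Pi z_1,\Pi z_2$ cover $\R^2$ as the pair varies. Given $z$, choose a pair and $t_1,t_2\ge0$ with $\Pi z=t_1\Pi z_1+t_2\Pi z_2$. Then $t:=t_1+t_2\le2|z|/\lambda\le1/5$, and $z_*=z-t_1z_1-t_2z_2$ lies in $V_+$. Expanding $Q(z_*)$ and applying \eqref{eq:basic} to $B(z,z_i)$ gives
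\[
|z_*|^2=Q(z_*)\le-|Q(z)|+\sum_{i=1}^2t_i\bigl(|\det(z,z_i)|^2+|Q(z)|+\tau\bigr)+Ct^2M .
\]
Moreover $|\det(z,z_i)|\le C\xi\lambda^2+2\lambda|z_*|$, so $|\det(z,z_i)|^2\le CM+2|z_*|^2$. Therefore $\frac35|z_*|^2+\frac45|Q(z)|\le CtM$.
\end{proof}

\begin{lem}[Two stars]\label{lem:two}
The following holds if $\xi$ is a sufficiently small absolute constant. Let $w_1,w_2\in F_y$, with $|w_1|,|w_2|,\lambda\le c_0/10$. If the frames $y_i=r_{w_i}y$ both have $(\lambda,\xi,\xi^2\lambda^4)$-stars, then
\[
|w_1-w_2|\notin[2^{-10}\lambda,\,2^{-9}\lambda].
\]
\end{lem}

\begin{proof}
Suppose otherwise, and put $q=R_{w_1}(w_2)\in F_{y_1}$. By \eqref{eq:bilip}, $2^{-11}\lambda\le|q|\le2^{-8}\lambda$. Lemma \ref{lem:star} at $y_1$ gives $|Q(q)|\le C\xi^2\lambda^4$ and $|q-x|\le C\xi\lambda$, where $x=\Re q$. Let $x_1,x_2$ be the rotations of $x$ by $\pm\pi/3$, so that $x=x_1+x_2$. Let $z_1,z_2\in F_{y_1}$ be star points for them.

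The map $R_{w_2}R_{w_1}$ is induced by an isometry. It carries $F_{y_1}$ to $F_{y_2}$, sends $q$ to $0$, and sends $z_i$ to a vector of norm at most $4|z_i-q|\le\lambda/10$. Lemma \ref{lem:star} at $y_2$, together with \eqref{eq:dist}, gives $\tanh^2(\rho(L_q,L_{z_i})/2)\le C\xi^2\lambda^4$. By \eqref{eq:D}, $D(q,z_i)\le C\xi^2\lambda^4$.

Put $\Delta=\frac34|x|^4\ge c\lambda^4$. Each of $|\det(q,z_1)|^2$, $|\det(q,z_2)|^2$ and $|\det(z_1,z_2)|^2$ equals $\Delta+O(\xi\lambda^4)$. So \eqref{eq:basic} yields
\[
2B(q,z_i)=-\Delta+O(\xi\lambda^4),\qquad2B(z_1,z_2)\ge-\Delta-C\xi\lambda^4 .
\]
Choose real $\nu_i=1+O(\xi)$ with $\Pi'(q-\nu_1z_1-\nu_2z_2)=0$. Then
\[
0\ge Q(q-\nu_1z_1-\nu_2z_2)\ge\Delta+\Delta-\Delta-C\xi\lambda^4,
\]
which is impossible for small $\xi$.
\end{proof}

From now on $\xi$ is fixed so that both lemmas hold.

\section{Visits of a flow to a sparse set}\label{sec:visits}

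To build stars we need the visits of a horocycle to a given set to be well spread out. Even for a sparse set, this is so at most scales.

Let $u_\theta$ be a measure-preserving flow on $(Y,\mu)$, let $E\subset Y$ have positive measure, and let $0<\eta<1$. For $A\subset E$, let $A^{(k)}$ be the set of $y\in E$ such that $\{\theta:u_\theta y\in A\}$ has positive measure in every subinterval of $[-2^k,2^k]$ of length $\eta2^k$.

\begin{lem}\label{lem:visits}
Suppose that $\mu(u_{[-2^N,2^N]}E)\le\mu(E)/\kappa$.
\begin{enumerate}
\item There are numbers $\omega_k\ge0$, for $1\le k\le N-2$, with $\sum_k\omega_k\le C_\eta\log(1/\kappa)$, such that for every measurable $A\subset E$,
\[
\mu(E\setminus A^{(k)})\le\omega_k\,\mu(E)+C_\eta\,\mu(E\setminus A).
\]
\item If $T\le2^N$, the set of $y\in E$ for which $\{\theta\in[-T,T]:u_\theta y\in E\}$ has measure at most $\kappa T/4$ has $\mu$-measure at most $\mu(E)/4$.
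\end{enumerate}
\end{lem}

\begin{proof}
(1) For $T\le2^N$ put $f_T(x)=\frac1T\int_0^T1_E(u_\theta x)\,d\theta$ and $\mathcal H(T)=\int f_T\log f_T\,d\mu$. The function $f_T$ is at most $1$, has integral $\mu(E)$, and vanishes off a set of measure at most $\mu(E)/\kappa$. By Jensen's inequality,
\begin{equation}\label{eq:entropy}
-\mu(E)\log(1/\kappa)\le\mathcal H(T)\le0 .
\end{equation}
Fix a power of two $M\ge8/\eta$. Put $T=2^{k+2}$ and divide $[0,T]$ into $M$ equal cells. When $f_T(x)>0$, let $p_i(x)$ be the proportion of $\{\theta\in[0,T]:u_\theta x\in E\}$ that lies in the $i$th cell. Invariance of $\mu$ gives
\[
I_k:=\mathcal H(T/M)-\mathcal H(T)=\int f_T\sum_ip_i\log(Mp_i)\,d\mu .
\]
The inner sum is nonnegative, and it is at least some $c_\eta>0$ if one of the $p_i$ is at most $1/(2M)$. Telescoping and \eqref{eq:entropy} give $\sum_kI_k\le(\log_2M)\,\mu(E)\log(1/\kappa)$.

Let $Z$ be the set of $x$ whose orbit spends no time in $A$ during some cell. If $x\in Z$ and $f_T(x)>0$, then either that cell has $p_i\le1/(2M)$, or the orbit spends time at least $Tf_T(x)/(2M)$ in $E\setminus A$ during $[0,T]$. Hence
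\[
\int_Zf_T\,d\mu\le I_k/c_\eta+2M\mu(E\setminus A).
\]
Every subinterval of $[0,T]$ of length $\eta2^k$ contains a cell. So if $y\in E\setminus A^{(k)}$, then $u_{-\theta}y\in Z$ for all $\theta\in[T/4,3T/4]$. This gives $\int_Zf_T\,d\mu\ge\frac12\mu(E\setminus A^{(k)})$, and (1) follows.

(2) Let $A$ be the set in question. The function $\frac1T\int_0^T1_A(u_\theta x)\,d\theta$ is everywhere at most $\kappa/4$, vanishes off $u_{[-T,0]}E$, and has integral $\mu(A)$.
\end{proof}

\section{The return estimate}\label{sec:return}

The two horocycle flows on $Y$ are given by
\[
u_\theta=\begin{pmatrix}1&\theta\\0&1\end{pmatrix},\qquad v_\theta=\begin{pmatrix}1&0\\\theta&1\end{pmatrix}.
\]
The next proposition is the heart of the paper. It bounds the measure of a family of returns of $v_\theta$, rescaled so that the return time is about $1$. Hypotheses (a) and (b) will be arranged in Section \ref{sec:surfaces}.

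\begin{prop}[The return estimate]\label{prop:return}
There are absolute constants $\eta\in(0,1/10)$ and $N_0$ with the following property. Let $\epsilon,h>0$ satisfy $2^{-N-1}<\max\{h,\epsilon^2\}\le2^{-N}$ for an integer $N\ge N_0$. Let $\Phi:E_0\to E_1$ be a measure-preserving bijection between measurable subsets of $Y$, of the form
\[
\Phi(y)=v_{\theta(y)}y,\qquad1\le\theta(y)\le1+\eta .
\]
Suppose that each $y\in E_0\cup E_1$ has a marked vector $w(y)=(\alpha,\beta)\in F_y$ with $|\alpha-\epsilon|\le\eta\epsilon$ and $|\beta|\le2h\epsilon$. Suppose also that
\begin{enumerate}
\item[(a)] if $h>2\epsilon^2$, then $\max\{|Q(w(y))|,|Q(w(\Phi y))|\}\ge h\epsilon^2/2$ for all $y\in E_0$;
\item[(b)] every $v$-orbit segment of length $1$ spends time at most $2h\log(1/\epsilon)$ in $E_1$.
\end{enumerate}
Then $\mu(E_0)\le N^{-3}W\epsilon^2h$.
\end{prop}

\begin{proof}
Assume that $\mu(E_0)>N^{-3}W\epsilon^2h$. We reach a contradiction for large $N$. The constants implied by $O(\eta)$ and $O(\sqrt\eta)$ do not depend on $\eta$, which is fixed in Step 1. All $o(N)$ terms are uniform in the data.

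For $y\in E_0\cup E_1$ and $|\theta|\le1/h$, the vector $\diag(h^{1/2},h^{-1/2})u_\theta w(y)$ is nonzero and has norm at most $5\epsilon\sqrt h$. By the definition of $W$,
\[
\mu(u_{[-2^N,2^N]}E_i)\le25W\epsilon^2h\qquad(i=0,1).
\]
So Lemma \ref{lem:visits} applies to both $E_0$ and $E_1$ with $\kappa=1/(25N^3)$. Denote the resulting sequences by $\omega_k$ and $\omega_k'$.

Put $\tau=5h\epsilon^2$, and call a vector \emph{tight} if $|Q|\le\tau$. Marked vectors are tight, and $H$ preserves tightness. Transporting marked vectors by $\Phi^{\pm1}$, we find that $F_y$ contains a tight vector of the form
\begin{equation}\label{eq:second}
\epsilon\bigl((1,-1)+O(\eta)\bigr)\ \text{ if }y\in E_0,\qquad\epsilon\bigl((1,1)+O(\eta)\bigr)\ \text{ if }y\in E_1 .
\end{equation}

\smallskip\noindent\emph{Step 1: stars at most scales.}
Choose an integer $l\in[\sqrt N,2\sqrt N]$ with $\omega_l'\le C_\eta\log N/\sqrt N$. For integers $k\in[\sqrt N,N/5]$ put
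\[
A_k=\Phi\bigl(E_0^{(k)}\bigr)\subset E_1,\qquad G_k=A_k^{(l)}\subset E_1 .
\]
The first superscript is taken relative to $E_0$ and the second relative to $E_1$. For $k<\sqrt N$ put $G_k=\emptyset$.

Let $x,x'\in[-1,1]$. If $y\in E_0^{(k)}$, then $u_\theta y\in E_0$ for some $\theta=2^k(x+O(\eta))$. Applying $u_{-\theta}$ to \eqref{eq:second} gives a tight vector $\epsilon2^k((x,0)+O(\eta))$ in $F_y$. It follows that for every $y\in A_k$, the set $F_y$ contains a tight vector $\epsilon2^k((x,x)+O(\eta))$.

If $y\in G_k$, then $u_\theta y\in A_k$ for some $\theta=-2^l(x'+O(\eta))$. So $F_y$ contains a tight vector
\[
\epsilon2^k\bigl(2^l(xx'+O(\eta)),\ x+O(\eta)\bigr).
\]
Define $s$ by $s^2=\sqrt\eta\,2^l$, so that $1\le s\le2^{o(N)}$. Put $b=\diag(1/s,s)$ and $\lambda_k=\epsilon s2^k$. The image of this vector under $b$ is
\[
\lambda_k\bigl((xx'/\sqrt\eta,\ x)+O(\sqrt\eta)\bigr)\in F_{by}.
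\]
The points $(xx'/\sqrt\eta,x)$ come within $\sqrt\eta$ of every point of the unit disc. We can therefore fix $\eta$, depending only on $\xi$, so that every frame in $v_{[0,\eta]}bG_k$ has a $(\lambda_k,\xi,\tau)$-star. Note that $\lambda_k\le2^{-N/4}$ for large $N$.

For $k\ge\sqrt N$, Lemma \ref{lem:visits}(1) gives $\mu(E_1\setminus G_k)\le(\omega_l'+C\omega_k)\mu(E_1)$. So the number of $k\in[1,N/5]$ with $y\notin G_k$ is $O(\sqrt N\log N)$ on average over $E_1$. It is therefore at most $N^{2/3}$ on three quarters of $E_1$. There are only $2^{o(N)}$ subsets of $\{1,\dots,N\}$ of size at most $N^{2/3}$.

Put $T=2^{N/10}$. By Lemma \ref{lem:visits}(2) and the pigeonhole principle, there are a set $E_2\subset E_1$ with $\mu(E_2)\ge2^{-o(N)}\mu(E_1)$, and a set $J$ consisting of all but at most $N^{2/3}$ of the integers in $[1,N/5]$, such that
\begin{enumerate}
\item[(i)] $E_2\subset G_k$ for every $k\in J$;
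\item[(ii)] for $y\in E_2$, the set $\{\theta\in[-T,T]:u_\theta y\in E_1\}$ has measure at least $\kappa T/4$.
\end{enumerate}
Put $E=v_{[0,\eta]}bE_2$. Every frame in $E$ has a $(\lambda_k,\xi,\tau)$-star for each $k\in J$.

\smallskip\noindent\emph{Step 2: the size of $h$ and of $E$.}
We claim that $h\le2^{o(N)}\epsilon^2$. We may assume $h>2\epsilon^2$. For $y\in E_2$, hypothesis (a) provides a vector in $F_{by}$ of norm at most $2\epsilon s$ with $|Q|\ge h\epsilon^2/2$. Apply \eqref{eq:star} to it at the scale $\lambda_k$, where $k=\min J\in[\sqrt N,N^{2/3}+1]$. This gives
\[
h\epsilon^2\le C2^{-k}(h\epsilon^2+\lambda_k^4).
\]
Hence $h\epsilon^2\le\lambda_k^4\le2^{o(N)}\epsilon^4$, as claimed.

The claim has two consequences. First, after deleting $o(N)$ elements of $J$, we have $\tau\le\xi^2\lambda_k^4$ for all $k\in J$. Second, $\log(1/\epsilon)\le N$. Since $E=b\,v_{[0,\eta/s^2]}E_2$, Fubini's theorem and (b) give
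\begin{equation}\label{eq:E}
\mu(E)\ge\frac{\eta s^{-2}}{2hN}\,\mu(E_2)\ge2^{-o(N)}W\epsilon^2 .
\end{equation}
Define $\delta_0$ by $W\delta_0^2=\mu(E)/2$, and put $E'=E\setminus Y_{\delta_0}$. Then $\mu(E')\ge\mu(E)/2$ and $\delta_0\ge2^{-o(N)}\epsilon$.

\smallskip\noindent\emph{Step 3: centers of stars are sparse.}
Put $\lambda=\lambda_{\max J}$. We claim that for every $y\in Y$,
\begin{equation}\label{eq:sparse}
\#\{w\in F_y:|w|\le\lambda,\ r_wy\in E'\}\le2^{o(N)} .
\end{equation}
By \eqref{eq:bilip} and the definition of $E'$, the distance between two points of this set lies in $[\delta_0/2,2\lambda]$. By Lemma \ref{lem:two}, it avoids $[2^{-10}\lambda_k,2^{-9}\lambda_k]$ for every $k\in J$. So all these distances lie in $o(N)$ intervals of the form $[t,2t]$.

A subset of $\R^4$ whose nonzero distances lie in $j$ such intervals has at most $C^j$ points. Indeed, if $[t,2t]$ is the highest interval, the set splits into $C$ pieces of diameter less than $t$, and we apply induction to each piece. This proves \eqref{eq:sparse}.

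\smallskip\noindent\emph{Step 4: each center has a long row.}
Let $y\in E_2$. By (ii), there are at least $\kappa T/8$ values $\theta\in[-T,T]$, at mutual distance at least $1$, with $u_\theta y\in E_1$. By \eqref{eq:second}, each gives a vector $\epsilon u_{-\theta}((1,1)+O(\eta))\in F_y$. The ratio of its coordinates is $1-\theta+O(\eta)$, so these vectors are distinct, provided $\eta$ was taken small enough. Their images $z=(\alpha,\beta)\in F_{by}$ satisfy
\[
|z|\le4\epsilon sT\le\lambda/10,\qquad|\beta|\le2\epsilon s .
\]

By Lemma \ref{lem:star} at the scale $\lambda$, these images lie within $C\lambda^2$ of a union of $O(1)$ real planes $\R z_1+\R z_2$. Here $C\lambda^2\le\epsilon^22^{2N/5+o(N)}\le\epsilon$. Since $|\det(z_1,z_2)|\ge\xi\lambda^2$ and $|z_i|\le2\lambda$, the coordinate function $\beta$ has norm at least $\xi/8$ on each of these planes. Our vectors therefore lie within $\epsilon$ of $O(1)$ planar rectangles of length $O(\epsilon sT)$ and width $O(\epsilon s)$.

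Put $\delta_1=N^4\epsilon s$. The vectors are covered by $O(T/N^4)$ sets of diameter $\delta_1$, and there are at least $T/(200N^3)$ of them. So at least half of them are within $\delta_1$ of another. Applying $v_\theta$ with $0\le\theta\le\eta$ at most doubles distances. With \eqref{eq:bilip} we conclude that for every $y\in E$,
\begin{equation}\label{eq:row}
\#\{z\in F_y:|z|\le\lambda,\ r_zy\in Y_{4\delta_1}\}\ge\kappa T/16=2^{N/10-o(N)} .
\end{equation}

\smallskip\noindent\emph{Step 5: double counting.}
Apply Lemma \ref{lem:transport} to the indicator function of the pairs $(y,z)$ with $y\in E'$, $|z|\le\lambda$ and $r_zy\in Y_{4\delta_1}$. By \eqref{eq:row} and \eqref{eq:sparse},
\[
2^{N/10-o(N)}\mu(E')\le2^{o(N)}\mu(Y_{4\delta_1})\le2^{o(N)}W\epsilon^2 .
\]
Since $0<W<\infty$, this contradicts \eqref{eq:E} when $N$ is large.
\end{proof}

\section{Close sheets of a surface}\label{sec:surfaces}

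\begin{prop}\label{prop:dim2}
If $n=2$, then $W\le C\vol(S)$.
\end{prop}

\begin{proof}
Choose $\sigma_0$ with $\mu(Y_{\sigma_0})\ge W\sigma_0^2/2$. If $\sigma_0\ge1/10$ we are done, so assume $\sigma_0<1/10$. By the definition of $W$, we have $\mu(Y_{\sigma_0}\setminus Y_{\sigma_0/2})\ge W\sigma_0^2/4$.

\smallskip\noindent\emph{A cross-section.}
For $\sigma>0$ let $\Sigma$ be the set of frames $y$ such that $F_y$ contains a vector
\[
w(y)=\alpha\,(1,-it(y)),\qquad|\alpha-\sigma|\le\eta\sigma,\quad0\le t(y)\le1 .
\]
We choose $w(y)$ measurably, and note that $Q(w(y))=-2t(y)|\alpha|^2$. Because $Q\le0$ on $F_y$, a frame belongs to $v_{[-1,1]}\Sigma$ as soon as $F_y$ contains a vector $(\alpha,\beta)$ with $|\alpha-\sigma|\le\eta\sigma$ and $|\beta|\le|\alpha|$.

Any vector of norm between $\sigma_0/2$ and $\sigma_0$ is brought to this form by one of boundedly many elements of $H$ (a possible quarter turn followed by a unit scalar), for one of boundedly many $\sigma\in[\sigma_0/3,\sigma_0]$. So we can choose $\sigma$ in this range with $\mu(v_{[-1,1]}\Sigma)\ge cW\sigma^2$.

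Discard the periodic orbits of $v_\theta$, which form a null set. Call a set $A$ \emph{separated} if $v_\theta A\cap A=\emptyset$ for $0<|\theta|<1$. By Lemma \ref{lem:finite}, $\Sigma$ lies in a locally finite union of hypersurfaces transverse to the flow. It is thus a countable union of separated Borel sets. Selecting greedily from these gives a separated Borel set $\Sigma'\subset\Sigma$ with $\Sigma\subset v_{(-1,1)}\Sigma'$. The transverse measure $\nu(A)=\mu(v_{[0,1)}A)$ on $\Sigma'$ satisfies
\begin{equation}\label{eq:nu}
\nu(\Sigma')\ge cW\sigma^2 .
\end{equation}

Up to null sets, the first return map of $\Sigma'$ is a bijection preserving $\nu$, and the first return time has integral at most $\mu(Y)$ (Kac's lemma). Let $K$ be a large integer, to be fixed below; the constants $c,C$ in the rest of the proof do not depend on it. Let $\Psi(y)=v_{\ell(y)}y$ be the $K$th return map. Then $\ell\ge K$ and
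\begin{equation}\label{eq:kac}
\int_{\Sigma'}\ell\,d\nu\le K\vol(S).
\end{equation}

\smallskip\noindent\emph{Sorting the early returns.}
Call $y\in\Sigma'$ \emph{early} if $\ell(y)\le e^{-2K}\sigma^{-2}$. To an early $y$ attach the number $\Lambda=K(1+\eta)^j$, with $j\ge0$ an integer, such that $\Lambda\le\ell(y)<(1+\eta)\Lambda$. Put $\epsilon=\sigma\sqrt\Lambda\le e^{-K}$. Attach also the power of two $h_0\le1$ such that
\[
h_0/2<\max\bigl\{t(y),\ t(\Psi y),\ \min\{1,\Lambda\epsilon^2\}\bigr\}\le h_0 .
\]
Put $h=h_0/\Lambda$, and define the integer $N$ by $2^{-N-1}<\max\{h,\epsilon^2\}\le2^{-N}$. Then $N\ge\log_2K-1$.

Only $O(N)$ pairs $(\Lambda,h_0)$ give the same $N$. Indeed, if $\Lambda\epsilon^2\ge1$, then $h_0=1$ and $h\le\epsilon^2$, so $N$ determines $\Lambda$ up to a factor of $2$. Otherwise $h\ge\epsilon^2$, so $\Lambda\le1/h<2^{N+1}$, and $\Lambda$ and $N$ determine $h_0$.

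\smallskip\noindent\emph{Early returns are rare.}
Let $A$ be the set of early points with a given pair $(\Lambda,h_0)$. Put $a=\diag(\Lambda^{1/2},\Lambda^{-1/2})$, so that $av_\theta a^{-1}=v_{\theta/\Lambda}$. Define
\[
E_0=a\,v_{[0,h_0)}A,\qquad E_1=a\,v_{[0,h_0)}\Psi(A),\qquad\Phi(av_\theta y)=av_\theta\Psi(y).
\]
We check the hypotheses of Proposition \ref{prop:return}. The map $\Phi$ preserves $\mu$, and it flows each point for the time $\ell(y)/\Lambda\in[1,1+\eta]$. At the frame $av_\theta y$ we mark the vector
\[
av_\theta w(y)=\alpha\sqrt\Lambda\,\Bigl(1,\ \frac{\theta-it(y)}\Lambda\Bigr),
\]
which has the required form.

If $h>2\epsilon^2$, then $t(y)$ or $t(\Psi y)$ exceeds $h_0/2$. Since $h_0\sigma^2=h\epsilon^2$, this gives (a). For (b), note that the half-open orbit segment of length $\Lambda$ ending at a point of $\Psi(A)$ contains at most $K$ points of $\Sigma'$. So a segment of length $\Lambda+1$ contains at most $2K$ points of $\Psi(A)$. After conjugation by $a$, a segment of length $1$ spends time at most $2Kh\le2h\log(1/\epsilon)$ in $E_1$.

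Since $\mu(E_0)=h_0\nu(A)$, Proposition \ref{prop:return} gives $\nu(A)\le N^{-3}W\sigma^2$ once $K$ is large. The early points therefore have total measure at most
\[
CW\sigma^2\sum_{N\ge\log_2K-1}N^{-2}.
\]
By \eqref{eq:nu}, we can fix an absolute constant $K$ for which this is at most $\nu(\Sigma')/2$. Then \eqref{eq:kac} gives
\[
K\vol(S)\ge\tfrac12\,\nu(\Sigma')\,e^{-2K}\sigma^{-2}\ge c\,e^{-2K}W.\qedhere
\]
\end{proof}

\section{Close sheets in higher dimensions}\label{sec:higher}

Now let $m\ge2$. Put $e_1=(1,0,0)$ and $e_2=(0,0,1)$. Let $U$ and $U'$ be the groups of unipotent elements of $H$ fixing $e_1$ and $e_2$, respectively. They are Heisenberg groups. We parametrize $U$ by $(x,\theta)\in\C^{m-1}\times\R$ through
\[
u(x,\theta)e_2=\bigl(\theta+\tfrac i2|x|^2,\ x,\ 1\bigr).
\]
Set $\|u\|=|\langle ue_2,e_2\rangle|$ on $U$ and $\|v\|=|\langle ve_1,e_1\rangle|$ on $U'$. Then $\|\cdot\|^{1/2}$ is the Cygan norm, which is symmetric and subadditive. The sets $U_T$ and $U_T'$ defined by $\|\cdot\|\le T$ have Haar measure $T^m$, after normalization. Conjugation by $\diag(\Lambda^{1/2},I,\Lambda^{-1/2})$ multiplies $\|\cdot\|$ by $\Lambda$ on $U$ and by $1/\Lambda$ on $U'$.

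\begin{lem}\label{lem:vertical}
Let $E\subset Y$ be measurable. Suppose that for each $y\in E$ there is $z=(\alpha,\zeta,\beta)\in F_y$ with $|z|\le C\epsilon$ and $|\beta|\ge\epsilon/8$. If $1\le T\le1/\epsilon$, then for every $y\in Y$ the set $\{u\in U_T:u^{-1}y\in E\}$ has measure $O(T^{3/2})$.
\end{lem}

\begin{proof}
A vector as in the hypothesis can be written $\beta u_0(e_2+ite_1)$, with $u_0\in U$ and $t\in\R$ bounded. So each $u$ in our set gives a vector
\[
z=\beta\tilde u(e_2+ite_1)\in F_y,\qquad\tilde u=u(x,\theta)\in uU_C .
\]
For two such vectors, $\langle z,z'\rangle=\beta\bar\beta'(P+O(1))$, where $P=\langle\tilde ue_2,\tilde u'e_2\rangle$ satisfies
\[
\Re P=-\tfrac12|x-x'|^2,\qquad|P|=\|\tilde u^{-1}\tilde u'\|\le CT .
\]
Since $Q(z),Q(z')=O(\epsilon^2)$ and $\epsilon T\le1$, inequality \eqref{eq:D} gives $B(z,z')\ge-C\epsilon^2$.

Sort the elements $u$ into $O(\sqrt T)$ classes, in each of which $\arg\beta$ varies by at most $T^{-1/2}$. Within a class we obtain
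\begin{equation}\label{eq:vertical}
|x-x'|^2\le C\bigl(1+T^{-1/2}\|\tilde u^{-1}\tilde u'\|\bigr).
\end{equation}
In particular $|x-x'|^2\le C\sqrt T$. Cutting along the center of $U$, we can therefore divide the class into $O(\sqrt T)$ pieces, on each of which $\|\tilde u^{-1}\tilde u'\|\le C\sqrt T$. On a piece, \eqref{eq:vertical} gives $|x-x'|\le C$. So the elements $u$ of a piece lie in a left translate of $\{|x|\le C,\ |\theta|\le C\sqrt T\}$, which has measure $O(\sqrt T)$. There are $O(T)$ pieces in all.
\end{proof}

\begin{prop}\label{prop:higher}
If $n\ge3$, then $W\le C\vol(S)$.
\end{prop}

\begin{proof}
Choose $\sigma$ with $\mu(Y_\sigma)\ge W\sigma^{2m}/2$, so that $\mu(Y_\sigma\setminus Y_{\sigma/2})\ge W\sigma^{2m}/4$. Let $A$ be the set of frames $y$ such that $F_y$ contains some $w=(\alpha,\zeta,\beta)$ with $|w|\le\sigma$ and $|\alpha|\ge\sigma/4$. There is a fixed finite subset of ${\rm U}(V_+)\times{\rm U}(V_-)$ by which any vector can be moved into the region $|\alpha|\ge|w|/2$. Hence $\mu(A)\ge cW\sigma^{2m}$.

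Let $K$ be a large power of two, and put $\Lambda_1=(K\sigma)^{-2}$. For each power of two $\Lambda\in[K,\Lambda_1]$, let $A_\Lambda$ be the set of $y\in A$ such that $vy\in A$ for some $v\in U'$ with $\Lambda\le\|v\|<2\Lambda$. Put
\[
a=\diag(\Lambda^{1/2},I,\Lambda^{-1/2}),\quad\epsilon=\sigma\sqrt\Lambda,\quad T=\min\{\Lambda,1/\epsilon\},\quad E=aA_\Lambda .
\]

For such $y$ and $v$, let $w\in F_{vy}$ be as in the definition of $A$. Then $aw=\sqrt\Lambda\,\alpha e_1+O(\epsilon/\sqrt\Lambda)$ and $1\le\|av^{-1}a^{-1}\|\le2$. So $z=(av^{-1}a^{-1})aw\in F_{ay}$ has norm at most $C\epsilon$, and its last coordinate has modulus at least $\epsilon/8$ when $K$ is large. Thus Lemma \ref{lem:vertical} applies to $E$. Also $U_TE\subset aU_1A\subset aY_{C\sigma}$. By Fubini's theorem,
\[
T^m\mu(E)\le CT^{3/2}\mu(U_TE)\le CT^{3/2}W\sigma^{2m}.
\]
As $m\ge2$, this gives $\mu(A_\Lambda)\le C(\Lambda^{-1/2}+\epsilon^{1/2})W\sigma^{2m}$. The sum over $\Lambda$ is at most $CK^{-1/2}W\sigma^{2m}$, with $C$ independent of $K$. Fix $K$ so that $A^*=A\setminus\bigcup_\Lambda A_\Lambda$ has measure at least $\mu(A)/2$.

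If $v,v'\in U'_{\Lambda_1/4}$ both move a frame $y$ into $A^*$, then $\|v'v^{-1}\|\le\Lambda_1$, and hence $\|v'v^{-1}\|<K$. So these $v$ form a set of measure at most $K^m$. Integrating over $y$ gives $(\Lambda_1/4)^m\mu(A^*)\le K^m\vol(S)$. Therefore $W\le CK^{3m}\vol(S)$.
\end{proof}

\section{The tubular neighborhood theorem and volume}\label{sec:tube}

By Propositions \ref{prop:dim2} and \ref{prop:higher}, in every dimension and for every $\delta>0$,
\begin{equation}\label{eq:main}
\mu(Y_\delta)\le C\delta^{2m}\vol(S).
\end{equation}

\begin{thm}\label{thm:sep}
For $S\hookrightarrow X$ and $\delta>0$, we have $\vol\{\sep\le\delta\}\le C_n\delta^{2n-2}\vol(S)$.
\end{thm}

\begin{proof}
We may assume $\delta\le1$. If $\sep(\pi(y))\le\delta$, then by \eqref{eq:dist} there is a nonzero $w\in F_y$ with $|w|^2\le2|w_-|^2\le2\sinh^2(\delta/2)\le\delta^2$. So $y\in Y_\delta$, and \eqref{eq:main} applies.
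\end{proof}

\begin{thm}[Tubular neighborhood]\label{thm:tube}
Suppose that $S\hookrightarrow X$ is not asymptotic to itself, and let $v$ be the largest volume of a component. Then $S$ has a tubular neighborhood of width $c_nv^{-1/(2n-2)}$.
\end{thm}

\begin{proof}
Let $d$ be the infimum of the distances between distinct lifts. Then $S$ has a tube of width $d/2$, and $d>0$ by Lemma \ref{lem:finite}. A pair of lifts involves at most two components, so to bound $d$ we may assume $\vol(S)\le2v$. Put $t=\tanh(d/2)\le d/2$. By the Margulis lemma $v\ge c$, so we may also assume $t\le c_0/8$.

By \eqref{eq:dist}, there are a frame $y$ and $w\in F_y$ with $0<-Q(w)\le4t^2$. After applying an element of $H$, we have $w\in V_-$ and $|w|\le2t$. Let $\Omega$ be the set of elements of $H$ of operator norm at most $2$. It is compact and symmetric, has positive Haar measure, and satisfies $\Omega y\subset Y_{4t}$.

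The multiplicity of the map $g\mapsto gy$ on $\Omega$ is at most the number of $\gamma\in\Omega^2$ that fix $y$. The stabilizer of $y$ is discrete and torsion-free, while that of $w$ is compact. So these $\gamma$ give distinct vectors $\gamma w\in F_y$, of norm at most $8t$. Any two such vectors $z\ne z'$ satisfy
\[
2|z-z'|\ge|R_z(z')|\ge|Q(R_z(z'))|^{1/2}\ge t .
\]
Hence there are at most $C$ of them. It follows from \eqref{eq:main} that
\[
c\le\mu(\Omega y)\le\mu(Y_{4t})\le Ct^{2m}v.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:volume}
If $S\hookrightarrow X$, then $\vol(X)\ge c_n'\vol(S)$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:sep}, there is $\delta>0$, depending only on $n$, such that $S'=\{\sep>\delta\}$ has volume at least $\vol(S)/2$. Consider two normal vectors of length less than $\delta/2$, based on $S'$, whose exponentials agree. Lift them to $\hyp n$ with a common endpoint. Their base points are less than $\delta$ apart, so they lie on the same lift of $S$, and the vectors coincide. Thus the normal exponential map is injective on such vectors. It does not decrease volume, because $X$ is negatively curved and $S$ is totally geodesic. So $\vol(X)\ge\pi(\delta/2)^2\vol(S)/2$.
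\end{proof}

\section{Examples and the optimal tube function}\label{sec:examples}

We return to $n=2$. The upper bound in \cite{BK} comes from a free product containing two closed surfaces. The following variant gives one connected surface that passes close to itself, and it allows cusps.

\begin{prop}\label{prop:example}
Let $S$ be an orientable hyperbolic surface of finite area that contains an embedded open disc of radius $r$. Then there is an embedding $S\hookrightarrow X$ whose widest tube has width $2\operatorname{arcsinh}(1/\sinh(r/2))$.
\end{prop}

\begin{proof}
We use the ball model, with $L=\{z_1=0\}$. The orthogonal projection to $L$ is $(z_1,z_2)\mapsto(0,z_2)$. A torsion-free Fuchsian group lifts to ${\rm SU}(1,1)$. So $S=L/\Gamma_1$ for a subgroup $\Gamma_1$ of the stabilizer of $L$, and we may place the center of the disc at the origin.

Define $d$ by $\sinh(d/4)\sinh(r/2)=1$. Let $g$ be the translation of length $d$ along the real $z_1$-axis. It acts on the coordinate $z_1$ as a hyperbolic translation of the unit disc. In that disc, let $P_\pm$ be the closed half-plane, not containing $0$, bounded by the geodesic orthogonal to the real axis at $\pm\tanh(d/4)$. Put $P=\{z\in\hyp2:z_1\in P_+\cup P_-\}$. Every nonzero power of $g$ maps the complement of $P$ into $P$.

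On $P$ we have $|z_1|\ge\tanh(d/4)$, and so $|z_2|<1/\cosh(d/4)=\tanh(r/2)$. Thus $P$ projects into the embedded disc, and every nontrivial element of $\Gamma_1$ maps $P$ into its complement. Moreover, $\Gamma_1P$ misses the open $d/2$-neighborhood $\mathcal N$ of $L$.

By induction on length, every reduced word of $\Gamma_1*\langle g\rangle$ that involves $g$ maps $\mathcal N$ into $\Gamma_1P$, and hence off itself. So $\Gamma=\langle\Gamma_1,g\rangle$ is discrete, equals this free product, and is torsion-free. In $X=\hyp2/\Gamma$ the surface $S$ is embedded with a tube of width $d/2$. There is no wider tube, since $\rho(L,gL)=d$.
\end{proof}

\begin{cor}\label{cor:optimal}
For every $\chi\le-1$ we have $c/\sqrt{|\chi|}\le d_\chi\le6/\sqrt{|\chi|}$. For even $\chi$ the same bounds hold if only closed surfaces are considered. The volume of a tube of width $d_\chi$ lies between two positive absolute constants.
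\end{cor}

\begin{proof}
The lower bound is Theorem \ref{thm:tube}. For the upper bound, pair the sides of a regular ideal $(2|\chi|+2)$-gon orientably, matching the points where they touch the inscribed circle. The result is a complete surface of Euler characteristic $\chi$, and the inscribed disc has $\cosh r=1/\sin\frac\pi{2|\chi|+2}$. For even $\chi$, the closed surface obtained from the regular $(2|\chi|+4)$-gon with angle sum $2\pi$ has $\cosh r=\cot\frac\pi{2|\chi|+4}$.

In both cases $\cosh r\ge(2|\chi|+2)/\pi$, so $\sinh^2(r/2)\ge|\chi|/8$. Proposition \ref{prop:example} gives $d_\chi\le2/\sinh(r/2)\le6/\sqrt{|\chi|}$.

Finally, a tube of width $\epsilon$ about a surface of Euler characteristic $\chi$ has volume $4\pi^2|\chi|(\cosh^4(\epsilon/2)-1)$ \cite[Section 4]{BK}. For $\epsilon\le6$ this is comparable to $|\chi|\epsilon^2$.
\end{proof}

The order of $d_\chi$ is thus settled, but its leading constant is not.

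\medskip\noindent\textbf{Question.}
Does $d_\chi\sqrt{|\chi|}$ converge as $|\chi|\to\infty$, and if so, to what limit? Is the exponent $1/(2n-2)$ in Theorem A sharp for $n\ge3$?

\end{document}
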